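\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\one}{{\boldsymbol{1}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem{example}{Example}

\begin{document}

\title{Limit sets of Haagerup's flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haagerup's equation $T'=[[T^*,T],T]$ carries every matrix to a normal limit. We prove that in a II$_1$ factor the limit need not exist, and that one trajectory can accumulate at every element of a diffuse abelian subalgebra which has the appropriate distribution.
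\end{abstract}
\maketitle

\section{Introduction and results}

Haagerup's flow is the differential equation
\begin{equation}\label{flow}
T'(t)=[m(T(t)),T(t)],\qquad m(T)=T^*T-TT^*,\qquad t\ge0.
\end{equation}
Here $T(t)$ belongs to a matrix algebra $M_n$ or to a II$_1$ factor. In both cases $\tau$ denotes the normalized trace, $\norm{X}_2=\tau(X^*X)^{1/2}$, and $\norm{X}$ is the operator norm.

Equation \eqref{flow} is the descending gradient flow of $\frac14\norm{m(T)}_2^2$, and each trajectory stays in one similarity class. Differentiation gives
\begin{equation}\label{energy}
\frac{d}{dt}\norm{T}_2^2=-2\norm{m(T)}_2^2,\qquad
\frac{d}{dt}\norm{m(T)}_2^2=-4\norm{T'}_2^2.
\end{equation}
Thus the stationary points are the normal operators, and $\norm{m(T(t))}_2\to0$ along every trajectory.

For matrices, the limit $T(\infty)=\lim_{t\to\infty}T(t)$ always exists. This is a case of the convergence theorem for gradient flows of moment maps (see \cite{Ler}). Izumi and Mizoguchi \cite{IM} recently proved it for a family of matrix flows containing \eqref{flow}, and we refer to their paper for Haagerup's use of the equation in II$_1$ factors. Another way of normalizing a matrix, the Aluthge iteration, converges by \cite{APS}, and Dykema and Schultz \cite{DS} conjectured that it converges in finite von Neumann algebras. We do not study that iteration here. We answer the convergence question for the gradient flow \eqref{flow} in II$_1$ factors, which to our knowledge has been open.

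\begin{theorem}\label{thm1}
Every II$_1$ factor contains a bounded solution of \eqref{flow} that has no limit as $t\to\infty$ in the strong, or even the weak, operator topology.
\end{theorem}

In fact the set of limit points can be very large. Let $\mathfrak A$ be the CAR algebra, that is, the norm closure of $\bigcup_k M_{2^k}$ under the embeddings $X\mapsto X\otimes\one$. Let $\mathcal R\supset\mathfrak A$ be the hyperfinite II$_1$ factor, and let $\Omega=[0,1)^2\subset\mathbb C$. We call $X$ a limit point of $T(t)$ if $\norm{T(t_j)-X}_2\to0$ for some $t_j\to\infty$. The distribution of a normal operator is the trace of its spectral measure.

\begin{theorem}\label{thm2}
Let $\eps_0>0$. There exist a bounded solution $T(t)\in\mathfrak A$ of \eqref{flow}, a probability measure $\mu$ on $\Omega$, and a diffuse abelian von Neumann subalgebra $\mathcal D\subset\mathcal R$ such that an element of $\mathcal D$ is a limit point of $T(t)$ if and only if its distribution is $\mu$.

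Moreover, $T(0)$ is within $\eps_0$ of a normal operator in norm, and $\mu$ has a density that is uniformly within $\eps_0$ of $1$ on $\Omega$.
\end{theorem}

Our starting point is an idea of Kozhan \cite{Koz}. He compares two normalizations of a block Jacobi matrix through the unitary polar factor of a product of positive matrices, and he makes this factor converge by summing Li's multiplicative perturbation bound \cite{Li}. Two similar solutions of \eqref{flow} are intertwined by means of continuous products of positive matrices. The same summation controls the polar factor of the intertwiner, for all times and independently of the dimension.

With this control, a very small change of the initial value makes a trajectory run its original course and then follow a prescribed slow solution to its end. The slow solutions that we use move two groups of eigenvectors in opposite directions through the spectrum. A displacement of size $\gamma$ changes the total eigenvalue density by only $O(\gamma^2)$, so many small displacements can rearrange the eigenvectors at almost no cost. This is the principle of countercurrent heat exchange, which Komisarski \cite{Kom} used to construct divergent products of conditional expectations.

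\begin{remarks}
1. The divergence is necessarily slow. By \eqref{energy}, $\int_0^\infty t\norm{T'}_2^2\,dt\le\frac18\norm{T(0)}_2^2$. Hence the lengths of the trajectory over the intervals $[2^k,2^{k+1}]$ are square summable.
\smallskip

2. Initial values of divergent trajectories are norm dense in $\mathfrak A$. Indeed, if $Y(t)$ is a solution in $M_{2^k}$ and $s>0$, then $Y(t)\otimes\one+\one\otimes sT(s^2t)$ is a divergent solution in $M_{2^k}\otimes\mathfrak A=\mathfrak A$.
\smallskip

3. The ``only if'' part of Theorem~\ref{thm2} expresses the convergence of the flow in distribution. We believe that this goes back to Haagerup, and we claim no novelty for it.
\smallskip

4. A consequence for matrices is given in Example~\ref{ex}: the distance from $T(0)$ to $T(\infty)$ is not controlled, uniformly in the dimension, by the departure of $T(0)$ from normality.
\end{remarks}

\section{Proofs of the results}

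Until the proof of Theorem~\ref{thm2}, all operators are matrices. Solutions then exist for all $t\ge0$ by \eqref{energy}, and $T(t)$ denotes the solution with initial value $T$. For invertible $g$ let $\phi(g)=g(g^*g)^{-1/2}$ be the unitary polar factor. We quote two results.

\begin{lemma}\label{quoted}
\textup{(a) (Li \cite{Li}; see also \cite[Appendix]{Koz})} If $g$ and $D$ are invertible, then
\[
\norm{\phi(g)-\phi(gD)}_2^2\le\norm{\one-D^{-1}}_2^2+\norm{\one-D}_2^2 .
\]

\textup{(b) (Kachkovskiy--Safarov \cite{KS})} There is an absolute constant $C$ such that for every square matrix $X$ one can find a normal matrix $R$ with $\norm{X-R}\le C\norm{m(X)}^{1/2}$.
\end{lemma}

Let $S(t)$ and $T(t)$ be solutions of \eqref{flow} in $M_n$. By a \emph{link from $T$ to $S$} we mean a solution of
\begin{equation}\label{link}
g'=m(S)g-g\,m(T),\qquad S(0)g(0)=g(0)T(0).
\end{equation}
Define $G_T$ by $G_T'=m(T)G_T$, $G_T(0)=\one$. Then $T(t)=G_TT(0)G_T^{-1}$ and $g(t)=G_Sg(0)G_T^{-1}$. Consequently $Sg=gT$ at all times. If $g$ is invertible at one time, then it is always invertible, and $g^{-1}$ is a link from $S$ to $T$.

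The first part of the next lemma is a matrix form of Donaldson's maximum principle \cite{Don}. The second is our continuous version of Kozhan's estimate.

\begin{lemma}\label{compare}
For every link $g$ from $T$ to $S$, the norm $\norm{g(t)}$ is nonincreasing. If $g$ is invertible, then $\norm{g^{-1}}$ and $\norm{g^*g-\one}$ are nonincreasing too, and whenever $\norm{g^*g-\one}\le\frac12$ we have
\begin{equation}\label{holonomy}
\Big\lVert\frac{d}{dt}\phi(g)\Big\rVert_2\le2\norm{g^*g-\one}\big(\norm{m(S)}_2+\norm{m(T)}_2\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $s=\norm{g(t)}>0$. The right derivative of $\norm{g(t)}$ is the maximum of $\real\langle g'x,y\rangle$ over unit vectors with $gx=sy$ and $g^*y=sx$. For such vectors,
\[
\real\langle g'x,y\rangle=s\big(\norm{Sy}^2-\norm{S^*y}^2-\norm{Tx}^2+\norm{T^*x}^2\big).
\]
From $sSy=gTx$ and $sT^*x=g^*S^*y$ we get $\norm{Sy}\le\norm{Tx}$ and $\norm{T^*x}\le\norm{S^*y}$. So $\norm g$ is nonincreasing. The same applies to $g^{-1}$, and hence to $\norm{g^*g-\one}=\max(\norm g^2-1,\,1-\norm{g^{-1}}^{-2})$.

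Write $g=\sigma p$ with $\sigma=\phi(g)$, and put $H_1=\sigma^*m(S)\sigma$, $H_2=m(T)$. Then
\[
g'=\sigma(H_1-H_2)+gX,\qquad X=p^{-1}\big(H_1(p-\one)-(p-\one)H_2\big).
\]
The derivative of $\phi$ at $g$ vanishes on the first term, because a small Hermitian perturbation of $p$ is still positive. By Lemma~\ref{quoted}(a), its value on $gX$ has $2$-norm at most $\sqrt2\norm X_2$. Finally, $\norm{p^{-1}}\le\sqrt2$ and $\norm{p-\one}\le\norm{g^*g-\one}$.
\end{proof}

Since $T(t)$ is a link from itself to itself, $\norm{T(t)}$ is nonincreasing. We next need a {\L}ojasiewicz-type estimate with explicit constants.

\begin{lemma}\label{decay}
Let $T=gNg^{-1}$, where $N$ is normal, distinct eigenvalues of $N$ are at least $h$ apart, and $\norm g\norm{g^{-1}}\le\kappa$. With $c=h/\kappa^2$,
\begin{equation}\label{length}
\int_t^\infty\norm{m(T(s))}_2\,ds\le c^{-1}e^{-c^2t}\norm T_2 .
\end{equation}
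In particular, $T(t)$ has a normal limit $T(\infty)$, and there is a link $g_0$ from the constant solution $T(\infty)$ to $T(t)$ such that $g_0(t)\to\one$ exponentially fast.
\end{lemma}

\begin{proof}
By Lemma~\ref{compare}, $T(t)=g(t)Ng(t)^{-1}$ with $\norm{g(t)}\norm{g(t)^{-1}}\le\kappa$. Fix $t$ and put $T(t)$ in Schur form, with equal eigenvalues adjacent. The diagonal blocks are scalar because $T(t)$ is diagonalizable. Let $U$ be the strictly block upper triangular part, and let
\[
E(t)=\norm U_2^2=\norm{T(t)}_2^2-\norm N_2^2 .
\]
The map $Y\mapsto[Y,T(t)]$ is bijective on strictly block upper triangular matrices, since its eigenvalues there are differences of distinct eigenvalues of $N$. So $U$ is in its range. Conjugating by $g(t)$ and solving in an eigenbasis of $N$, we find a matrix $Y$ with $[Y,T(t)]=U$ and $\norm Y_2\le c^{-1}\norm U_2$. Therefore
\[
E=\tau(T(t)^*U)=-\tau\big(Ym(T(t))\big)\le c^{-1}\sqrt E\,\norm{m(T(t))}_2 .
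\]
Unless $T$ is normal, \eqref{energy} now gives $(\sqrt E)'\le-c\norm{m(T(t))}_2\le-c^2\sqrt E$, and \eqref{length} follows. As the dimension is finite, $G_T(t)$ converges exponentially fast to an invertible matrix. Take $g_0(t)=G_T(t)G_T(\infty)^{-1}$.
\end{proof}

The following lemma attaches a slow solution $M$ to the end of a convergent solution $B$. It is proved in the Appendix.

\begin{lemma}\label{shadow}
For $A\ge1$, $\lambda>0$ and $0<\eps\le1$ there is $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$, in every dimension. Let $N$ be normal. Let $B$ be a solution with $\norm{B(0)}\le A$, and let $g_0$ be a link from $N$ to $B$ with $\norm{g_0(t)-\one}\le Ae^{-\lambda t}$. Let $M$ be a solution with
\[
\norm{M(t)-N}\le\delta,\qquad 0\le t\le1/\delta.
\]
Then there exist a solution $\wt T$ with $\norm{\wt T(0)-B(0)}\le\eps$, times $t_0\ge0$ and $t_1\in[0,1/\delta]$, and an invertible link $g$ from $M(t)$ to $\wt T(t_0+t)$, such that
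\[
\norm{g(t_1)^*g(t_1)-\one}\le\delta^{12},\qquad \norm{\phi(g(t_1))-\one}_2\le\eps .
\]
\end{lemma}

Our slow solutions are made of spin matrices, a standard source of almost commuting matrices (cf.\ \cite{Choi}). For even $d$, let $J_1,J_2,J_3\in M_d$ be the Hermitian generators of the irreducible representation of $\mathfrak{su}(2)$, with $[J_1,J_2]=iJ_3$ and its cyclic permutations. Each has the eigenvalues $(d+1-2l)/2$, $l=1,\dots,d$, and $J_1$ has zero diagonal in an eigenbasis of $J_3$. Let $P$ be the spectral projection of $J_3$ onto $(0,\infty)$.

\begin{lemma}\label{spin}
The solution with $S(0)=(5J_3+3iJ_1)/d$ satisfies
\begin{equation}\label{spinbounds}
S(\infty)=4J_3/d,\qquad \norm{S'(t)}\le120/d^2,\qquad \norm{m(S(t))}\le\frac{15}{d}\,e^{-32t/d^2}.
\end{equation}
There are a normal matrix $R$ and a projection $Q$ of rank $d/2$ commuting with $R$ such that $\norm{R-S(0)}=O(d^{-1/2})$ and $\norm{P-Q}_2\to0$ as $d\to\infty$.
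\end{lemma}

\begin{proof}
For $S=\alpha J_3+i\beta J_1$ with $\alpha,\beta>0$ we have $m(S)=-2\alpha\beta J_2$, and \eqref{flow} becomes
\[
\alpha'=-2\alpha\beta^2,\qquad\beta'=-2\alpha^2\beta .
\]
Thus $\alpha^2-\beta^2=16/d^2$ is conserved, $4/d\le\alpha\le5/d$, and $\beta\le(3/d)e^{-32t/d^2}$. This gives \eqref{spinbounds}.

Take $R$ from Lemma~\ref{quoted}(b). Let $Q$ project onto the span of $d/2$ orthonormal eigenvectors of $R$ whose eigenvalues have the largest real parts. Then $\tau(Q\real R)\ge\tau(P\real R)$, and $\real R=5J_3/d+O(d^{-1/2})$ in norm. Hence
\[
\tau\big(|J_3|(P-Q)^2\big)/d=\tau\big(J_3(P-Q)\big)/d=O(d^{-1/2}).
\]
For $s>0$, at most $2sd+1$ eigenvalues of $|J_3|$ are smaller than $sd$. So $\limsup_{d}\norm{P-Q}_2^2\le2s$ for every $s>0$.
\end{proof}

To keep track of the eigenvectors of the limit, we label them. For $h$ a negative power of $2$, put $\Gamma_h=\Omega\cap h\mathbb Z[i]$. The cells $z+h\Omega$, $z\in\Gamma_h$, partition $\Omega$.

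\begin{definition}
A configuration $(T,h,p)$ consists of a diagonalizable matrix $T\in M_n$, where $n$ is a power of $2$, with spectrum in $\Gamma_h$, and a finite family of projections $(p_c)_{c\in I}$ that sum to $\one$ and commute with $T(\infty)$. Its densities are the functions $\rho_c$ on $\Omega$ that equal $h^{-2}\tau(p_cE_z)$ on the cell $z+h\Omega$, where $E_z$ is the spectral projection of $T(\infty)$ at $z$.
\end{definition}

We regard all these matrices as elements of $\mathfrak A$. For $w\in\mathbb C$ we write $\partial_w\psi(z)=\frac{d}{ds}\psi(z+sw)|_{s=0}$, with $s$ real, and $\Omega^\circ$ denotes the open square. The main step is the following.

\begin{lemma}\label{step}
Let $(T,h,p)$ be a configuration and let $a\ne b$ be labels. Let $\psi\in C_c^\infty(\Omega^\circ)$ satisfy $0\le\psi\le\min(\inf\rho_a,\inf\rho_b)$. Let $w\ne0$ have dyadic rational real and imaginary parts, with $|w|\le1$ and $5|w|<\dist(\supp\psi,\partial\Omega)$. For any $\eps>0$ and $t_*\ge0$ there is a configuration $(\wt T,\wt h,\wt p)$ with the same labels and with $\wt h\le h/2$, such that
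\begin{enumerate}
\item[(i)] $\norm{\wt T(t)-T(t)}\le2h$ for $0\le t\le t_*$;
\item[(ii)] $\norm{\wt p_c-p_c}_2\le\eps$ and $\tau(\wt p_c)=\tau(p_c)$ for all $c$;
\item[(iii)] $\wt\rho_c=\rho_c$ for $c\ne a,b$, and
\[
\norm{\wt\rho_a-\rho_a-\tfrac18\partial_w\psi}_\infty\le C_\psi|w|^2,\qquad
\norm{\wt\rho_b-\rho_b+\tfrac18\partial_w\psi}_\infty\le C_\psi|w|^2,
\]
where $C_\psi$ depends only on $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be a large power of $2$ and put $\wt h=d^{-2}$. The symbols $O$ and $o$ refer to $d\to\infty$ with the data of the lemma fixed.

\smallskip
\emph{Refinement.} Let $Z$ be a diagonal matrix whose eigenvalues are the points of $h\Omega\cap\wt h\mathbb Z[i]$, all with the same multiplicity, a power of $2$. Put
\[
B(t)=T(t)\otimes\one+\one\otimes Z,\qquad N=T(\infty)\otimes\one+\one\otimes Z .
\]
Let $\wt n$ be the size of these matrices. We take the multiplicity so large that $\wt n\wt h^2\ge d^2$. Since $m(B)=m(T)\otimes\one$, the function $B$ is a solution, and the link of Lemma~\ref{decay}, tensored with $\one$, is a link from $N$ to $B$. So $B$ satisfies the hypotheses of Lemma~\ref{shadow} with $A$ and $\lambda$ independent of $d$.

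Fix an orthonormal basis of joint eigenvectors of $N$ and the $p_c$. For $z\in\Gamma_{\wt h}$, exactly $\wt n\wt h^2\rho_c(z)$ of them have eigenvalue $z$ and label $c$.

\smallskip
\emph{The slow solution.} Take $S,R,Q$ from Lemma~\ref{spin}. Let $e_1,\dots,e_d$ be an orthonormal eigenbasis of $R$, with eigenvalues $r_l$, whose first $d/2$ vectors span the range of $Q$. Choose $\zeta_l\in\wt h\mathbb Z[i]$ with $|\zeta_l-wr_l|\le\wt h$. Let $s_l=2(d+1-2l)/d$ be the eigenvalues of $S(\infty)$. For large $d$ we have $|\zeta_l|\le5|w|$ and $ws_l\in\wt h\mathbb Z[i]$.

For each $z\in\wt h\mathbb Z[i]$ we form
\[
k(z)=\big\lfloor\wt n\wt h^2\psi(z)/d\big\rfloor
\]
blocks with center $z$. A block consists of $d$ vectors from our basis. Its $l$th vector has eigenvalue $z+\zeta_l$, and it has label $a$ if $l\le d/2$ and label $b$ otherwise. These eigenvalues lie in $\Gamma_{\wt h}$ by the assumption on $\supp\psi$. The total demand for vectors with a given eigenvalue and label is at most $\frac12\wt n\wt h^2\sup\psi$, so all the blocks can be chosen disjoint.

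Identify the span of each block with $\mathbb C^d$ by sending its $l$th vector to $e_l$. On this span $\norm{N-z-wR}\le\wt h$, $p_a=Q$ and $p_b=\one-Q$. Define
\[
M(t)=z+wS(|w|^2t)
\]
on each block with center $z$, and $M(t)=N$ on the orthogonal complement of the blocks. This is a solution of \eqref{flow}, and $M(\infty)$ is normal with spectrum in $\Gamma_{\wt h}$. By Lemma~\ref{spin},
\begin{equation}\label{Mbounds}
\norm{M(t)-N}\le O(d^{-1/2})+\frac{120\,t}{d^2},\qquad
\int_t^\infty\norm{m(M(s))}\,ds\le d\,e^{-32|w|^2t/d^2}.
\end{equation}
Let $p'_c$ be obtained from $p_c$ by replacing $Q$ with $P$ on every block. These projections sum to $\one$ and commute with $M(\infty)$. Also $\tau(p'_c)=\tau(p_c)$ and $\norm{p'_c-p_c}_2=o(1)$.

\smallskip
\emph{The new configuration.} Fix a small $\eps'>0$. By \eqref{Mbounds}, for large $d$ we can apply Lemma~\ref{shadow} with $\eps'$ and $\delta=d^{-1/3}$. Let $\wt T,t_0,t_1,g$ be the result. The vector field in \eqref{flow} is Lipschitz on norm balls, with constants independent of the dimension, and $\norm Z\le\sqrt2h$. So Gronwall's inequality gives (i) if $\eps'$ is small enough.

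By Lemma~\ref{compare}, $\norm{g^*g-\one}\le d^{-4}$ for all $t\ge t_1$. Together with \eqref{Mbounds}, this shows that $\wt T(t_0+d^3)$ is conjugate to $M(\infty)$ by a matrix of condition number $1+o(1)$. In particular $\wt T$ is diagonalizable. We use the bound $\norm{\wt T(t)}\le A+1$ up to time $t_0+d^3$, and Lemma~\ref{decay} with eigenvalue gap $d^{-2}$ after it. This yields
\[
\int_{t_1}^\infty\Big(\norm{m(\wt T(t_0+t))}_2+\norm{m(M(t))}_2\Big)\,dt=O(d^3).
\]
Hence $g(t)$ has an invertible limit $g(\infty)$. Integrating \eqref{holonomy}, we see that $\sigma=\phi(g(\infty))$ satisfies
\[
\norm{\sigma-\one}_2\le\eps'+O(d^{-1}).
\]
The matrix $g(\infty)$ intertwines the normal matrices $M(\infty)$ and $\wt T(\infty)$, and therefore also their adjoints. It follows that $\wt T(\infty)=\sigma M(\infty)\sigma^*$. Put $\wt p_c=\sigma p'_c\sigma^*$. Then $(\wt T,\wt h,\wt p)$ is a configuration, and (ii) holds for small $\eps'$ and large $d$.

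\smallskip
\emph{The new densities.} These can be read off from $M(\infty)$ and the $p'_c$. Labels other than $a$ and $b$ are unaffected. For $z\in\Gamma_{\wt h}$,
\begin{align*}
\wt\rho_a(z)-\rho_a(z)&=\frac1{\wt n\wt h^2}\sum_{l\le d/2}\big(k(z-ws_l)-k(z-\zeta_l)\big)\\
&=\frac1d\sum_{l\le d/2}\big(\psi(z-ws_l)-\psi(z-wr_l)\big)+o(1),
\end{align*}
uniformly in $z$. Since $\tau(PJ_3)=d/8$ and $\tau(PJ_1)=0$, Lemma~\ref{spin} gives
\[
\frac1d\sum_{l\le d/2}(r_l-s_l)=\tau(QR)-\tau(PS(\infty))=\frac58-\frac12+o(1).
\]
The numbers $r_l,s_l$ are bounded by $5$, and $\partial_w\psi$ varies by $o(1)$ on each cell. So Taylor's formula proves the first estimate in (iii) for large $d$, with $C_\psi=1+8\sup\norm{D^2\psi}$. The corresponding sum over $l>d/2$ is $-\frac18+o(1)$, which proves the second.
\end{proof}

The error in (iii) is quadratic in $w$, so it disappears when a finite displacement is divided into many small ones.

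\begin{lemma}\label{move}
Let $(T,h,p)$ be a configuration with at least two labels. Let $\Delta_c\in C_c^\infty(\Omega^\circ)$ be real functions with
\[
\sum_c\Delta_c=0,\qquad\int\Delta_c=0,\qquad\inf\rho_c>0,\qquad\inf(\rho_c+\Delta_c)>0 .
\]
For any $\eps>0$ and $t_*\ge0$ there is a configuration $(\wt T,\wt h,\wt p)$ with $\wt h\le h/2$ that satisfies \textup{(ii)} of Lemma~\ref{step} and
\[
\sup_{0\le t\le t_*}\norm{\wt T(t)-T(t)}\le4h,\qquad \max_c\norm{\wt\rho_c-\rho_c-\Delta_c}_\infty\le\eps .
\]
\end{lemma}

\begin{proof}
A function in $C_c^\infty(\Omega^\circ)$ with integral zero is the divergence of a smooth vector field with compact support in $\Omega^\circ$. Each component of this field is a difference of two nonnegative functions in $C_c^\infty(\Omega^\circ)$. Fix a label $b$, and let $(\mathbf e_c)$ be the standard basis of $\mathbb R^I$. We can then write
\[
\Delta=\sum_{a\ne b}\Delta_a(\mathbf e_a-\mathbf e_b)=\sum_{j=1}^J\tfrac18\,\partial_{w_j}\psi_j\,(\mathbf e_{a_j}-\mathbf e_b),
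\]
with $w_j\in\{\pm1,\pm i\}$ and $0\le\psi_j\in C_c^\infty(\Omega^\circ)$.

Let $\beta>0$ be a lower bound for all $\rho_c$ and $\rho_c+\Delta_c$. Fix an integer $r$ with $\psi_j/r\le\beta/2$ for all $j$, and let $q$ be a large power of $2$. Apply Lemma~\ref{step} with the data $(a_j,b,\psi_j/r,w_j/q)$ for $j=1,\dots,J$, and run this cycle $rq$ times. Each cycle adds $\Delta/(rq)+O(q^{-2})$ to the densities. So at every stage they are uniformly within $O(q^{-1})$ of a point on the segment from $\rho$ to $\rho+\Delta$. For large $q$ they stay above $\beta/2$, which justifies each application of the lemma, and they end within $\eps$ of $\rho+\Delta$.

The mesh is at least halved at each step, so the errors in (i) add up to at most $4h$. The errors in (ii) can be taken to be $\eps/(Jrq)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $I_k=\{0,1\}^k$. List all pairs $(k,f)$, where $k\ge1$ and $f\colon I_k\to\Gamma_{2^{-k}}$, as a sequence $(k_j,f_j)_{j\ge1}$ with $k_j$ nondecreasing. Let $\mu_f$ be the image under $f$ of the uniform measure on $I_k$. We write $W_2$ for the quadratic Wasserstein distance.

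We construct configurations $(T_j,h_j,p^{(j)})$ with strictly positive densities, with labels in $I_{k_j}$, and with $\tau(p^{(j)}_c)=2^{-k_j}$. Denote by $\nu_j$ the eigenvalue distribution of $T_j$. To start, choose $h_0\le\eps_0/8$, let $T_0$ be diagonal with each point of $\Gamma_{h_0}$ as a simple eigenvalue, and use the single projection $\one$. Its density is $1$. Put $k_0=0$ and $t_0=0$.

Suppose that the configuration with index $j-1$ and a time $t_{j-1}$ have been chosen. If $k_j>k_{j-1}$, tensor with $M_2$ and split each projection into two by means of the diagonal matrix units. This halves the densities. Call the resulting densities $\rho_c$, $c\in I_{k_j}$.

An optimal coupling of $\mu_{f_j}$ and $\nu_{j-1}$ lifts to a probability measure on $I_{k_j}\times\Gamma_{h_{j-1}}$ whose first marginal is uniform. Spread the mass at each $(c,z)$ evenly over the cell of $z$. This gives step functions $\pi_c\ge0$ with $\sum_c\pi_c=\sum_c\rho_c$, $\int\pi_c=\int\rho_c$, and
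\begin{equation}\label{coupling}
\sum_c\int_\Omega\big|[z]_{h_{j-1}}-f_j(c)\big|^2\pi_c(z)\,d^2z=W_2(\nu_{j-1},\mu_{f_j})^2 .
\end{equation}
Here $[z]_h$ is the point of $\Gamma_h$ whose cell contains $z$.

Take a smooth $h_{j-1}\mathbb Z[i]$-periodic function $\theta$ that vanishes near the boundaries of the cells, with $0\le\theta<1$ and with mean close to $1$. The functions $\Delta_c=\theta(\pi_c-\rho_c)$ satisfy the hypotheses of Lemma~\ref{move}, and $\rho_c+\Delta_c$ is as close to $\pi_c$ in $L^1$ as we wish. Apply that lemma with $t_*=t_{j-1}$ and a small $\eps$. We obtain a configuration $(T_j,h_j,p^{(j)})$ with strictly positive densities, with $h_j\le h_{j-1}/2$, and with
\begin{gather}
\norm{T_j(t)-T_{j-1}(t)}\le4h_{j-1},\qquad 0\le t\le t_{j-1},\label{c1}\\
\sum_{c\in I_{k_j}}\norm{p^{(j)}_c-p^{(j-1)}_c}_2\le2^{-j},\qquad
\Big\lVert\sum_c\rho^{(j)}_c-\sum_c\rho_c\Big\rVert_\infty\le2^{-j}\eps_0,\label{c2}\\
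\Big\lVert T_j(\infty)-\sum_cf_j(c)p^{(j)}_c\Big\rVert_2\le W_2(\nu_{j-1},\mu_{f_j})+2h_{j-1}.\label{c3}
\end{gather}
To see \eqref{c3}, note that the square of its left side is the left side of \eqref{coupling} with $h_j$ and $\rho_c^{(j)}$ in place of $h_{j-1}$ and $\pi_c$, and that $|[z]_{h_j}-[z]_{h_{j-1}}|\le\sqrt2h_{j-1}$. To finish the step, choose $t_j\ge t_{j-1}+1$ with $\norm{T_j(t_j)-T_j(\infty)}\le h_j$.

By \eqref{c1}, the $T_j(t)$ converge in norm, locally uniformly in $t$, to a solution $T(t)\in\mathfrak A$ of \eqref{flow}. It is bounded because each $\norm{T_j(t)}$ is nonincreasing, and
\begin{equation}\label{close}
\norm{T(0)-T_0}\le8h_0\le\eps_0,\qquad\norm{T(t_j)-T_j(\infty)}\le9h_j .
\end{equation}
By \eqref{c2}, the total densities converge uniformly to a function within $\eps_0$ of $1$. Let $\mu$ be the measure with this density. Then $W_2(\nu_j,\mu)\to0$.

For a binary word $c$ of length $|c|\le k_j$, let $p_c^{(j)}$ be the sum of the projections of the $j$th configuration whose labels begin with $c$. By \eqref{c2}, $p_c^{(j)}$ converges in $\norm{\cdot}_2$ to a projection $p_c\in\mathcal R$. We have $p_c=p_{c0}+p_{c1}$ and $\tau(p_c)=2^{-|c|}$. So the $p_c$ generate a diffuse abelian von Neumann algebra $\mathcal D$.

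Let $X\in\mathcal D$ have distribution $\mu$, and put $X_j=\sum_{c\in I_{k_j}}f_j(c)p_c$. Every pair $(k,f)$ occurs in our list, so $\norm{X_j-X}_2\to0$ along some subsequence. Moreover,
\[
W_2(\nu_{j-1},\mu_{f_j})\le W_2(\nu_{j-1},\mu)+\norm{X-X_j}_2 .
\]
Combining this with \eqref{c2}, \eqref{c3} and \eqref{close}, we get
\[
\norm{T(t_j)-X}_2\le9h_j+2h_{j-1}+2^{1-j}+W_2(\nu_{j-1},\mu)+2\norm{X-X_j}_2 .
\]
Thus $X$ is a limit point.

For the converse, fix $z\in\mathbb C$ and $k\ge1$. The function $Y=T-z$ solves \eqref{flow}, and
\[
\frac{d}{dt}\tau\big((Y^*Y)^k\big)=-2k\,\tau\Big((Y^*Y-YY^*)\big((Y^*Y)^k-(YY^*)^k\big)\Big)\le0 .
\]
Indeed, the last trace is the integral of $(x-y)(x^k-y^k)$ against the positive measure $\tau(E_{Y^*Y}(dx)E_{YY^*}(dy))$. So $\tau(|X-z|^{2k})$ is the same for all limit points $X$. For normal $X$, these numbers determine all the moments of the distribution. Since $\mathcal D$ is diffuse, it contains an element with distribution $\mu$, and this element is a limit point. Hence every limit point in $\mathcal D$ has distribution $\mu$.
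\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Every II$_1$ factor contains a copy of $\mathcal R$, and therefore the solution of Theorem~\ref{thm2}. The algebra $\mathcal D$ contains two different elements with distribution $\mu$. On bounded sets, convergence in $\norm{\cdot}_2$ implies strong convergence. So $T(t)$ has two different strong limit points, and it cannot converge weakly.
\end{proof}

\begin{example}\label{ex}
Take a small $\eps_0$ in Theorem~\ref{thm2}, and let $X,X'\in\mathcal D$ be independent with distribution $\mu$. Then $\norm{X-X'}_2^2=\frac13+O(\eps_0)$, so one of them, say $X$, satisfies $\norm{X-T(0)}_2>\frac14$. The matrices $T_j$ converge to $T(0)$, and $T_j(\infty)\to X$ along a subsequence. For large $j$, both $\norm{T_j}_2^2$ and $\norm{T_j(\infty)}_2^2$ equal $\int_\Omega|z|^2\,d^2z+O(\eps_0)$. We thus obtain matrices of norm at most $2$ with
\[
\norm{T_j}_2^2-\norm{T_j(\infty)}_2^2=O(\eps_0),\qquad\norm{T_j-T_j(\infty)}_2>\tfrac14 .
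\]
By Schur's theorem, $T_j$ is within $O(\sqrt{\eps_0})$ in $\norm{\cdot}_2$ of a normal matrix with the same eigenvalues. The flow nevertheless ends far away from that matrix.
\end{example}

\appendix

\section{Proof of Lemma \ref{shadow}}

We use the Lyapunov--Perron method. The linearized equation has no spectral gap that is uniform in $N$. We therefore split its spectrum smoothly, and we work on a time interval of logarithmic length, on which the resulting loss is harmless. All constants below are independent of the dimension.

\begin{proof}[Proof of Lemma~\ref{shadow}]
If $g$ is an invertible link from $M$ to another solution, then by \eqref{link} the Hermitian matrix $u=g^*g-\one$ satisfies $u'=F(M,u)$, where
\[
F(M,u)=2\big(M^*yM-yMy^{-1}M^*y\big)-m(M)y-y\,m(M),\qquad y=\one+u.
\]
We have $F(M,0)=0$ and $D_uF(N,0)=-L$, where $Lu=2[N^*,[N,u]]$. Note that $\norm N\le A$, because $N$ is normal and similar to $B(0)$. On the set $\norm M\le A+1$, $\norm u\le\frac12$, the second derivatives of $F$ are bounded in terms of $A$. So on this set
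\begin{equation}\label{Fbounds}
\begin{aligned}
\norm{F(M,u)-F(N,u)}&\le C_1\norm{M-N}\norm u,\\
\norm{D_uF(M,u)+L}&\le C_1\big(\norm{M-N}+\norm u\big).
\end{aligned}
\end{equation}

Put $a=\lambda/2$ and $b=a+a/24$, and fix $a<a_1<b_1<b$. Let $\chi$ be a real smooth function equal to $1$ on $[0,a_1]$ and to $0$ on $[b_1,\infty)$. We claim that, as maps on matrices with the operator norm,
\begin{equation}\label{kernel}
\norm{e^{-tL}(1-\chi(L))}\le C_2e^{-at},\qquad\norm{e^{tL}\chi(L)}\le C_2e^{bt},\qquad t\ge0,
\end{equation}
where $C_2$ depends only on $A$ and $\lambda$. In an eigenbasis of $N$, with eigenvalues $z_k$, the map $L$ multiplies the $(k,l)$ entry by $2|z_k-z_l|^2$. For $f\in C_c^\infty(\mathbb C)$, Fourier inversion writes the entrywise multiplication by $f(z_k-z_l)$ as an integral of conjugations by the unitaries $e^{i\real(\bar\xi N)}$, $\xi\in\mathbb C$. Its norm is therefore at most a constant times $\norm{\widehat f}_{L^1}$, and hence at most a constant times the Sobolev norm $\norm f_{H^2}$. Multiply the two symbols in \eqref{kernel} by a fixed cutoff equal to $1$ for $|z|\le2A$. Their $H^2$ norms are then $O((1+t)^2e^{-a_1t})$ and $O((1+t)^2e^{b_1t})$. This proves \eqref{kernel}.

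Choose $0<\eta\le\frac14$ such that
\[
4C_1C_2\eta/a\le\tfrac14,\qquad2\eta+8(A+1)^2\eta/a\le\eps .
\]
Define $t_0$ by $3Ae^{-\lambda t_0}=\eta$, and put $u_0(t)=g_0(t_0+t)^*g_0(t_0+t)-\one$. Then $u_0'=F(N,u_0)$ and $\norm{u_0(t)}\le\eta e^{-2at}$. Set $t_1=12a^{-1}\log(1/\delta)$. For small $\delta$ we have $t_1\le1/\delta$, and
\[
e^{-at_1}=\delta^{12},\qquad e^{(b-a)t_1}=\delta^{-1/2}.
\]

On continuous Hermitian-valued functions on $[0,t_1]$ we use the norm $\norm v_*=\sup_te^{at}\norm{v(t)}$. The operator
\[
\mathcal Gf(t)=\int_0^te^{-(t-s)L}(1-\chi(L))f(s)\,ds-\int_t^{t_1}e^{(s-t)L}\chi(L)f(s)\,ds
\]
preserves this space and satisfies $(\mathcal Gf)'=-L\mathcal Gf+f$. By \eqref{kernel},
\[
\norm{\mathcal Gf}_*\le C_2\int_0^{t_1}e^{bs}\norm{f(s)}\,ds .
\]
For $\norm v_*\le\eta$ let $f_v=F(M,u_0+v)-F(N,u_0)+Lv$. By \eqref{Fbounds},
\begin{align*}
\norm{f_0(t)}&\le C_1\delta\eta e^{-2at},\\
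\norm{f_v(t)-f_{\tilde v}(t)}&\le C_1(\delta+2\eta e^{-at})e^{-at}\norm{v-\tilde v}_* .
\end{align*}
Since $2a-b\ge a/2$, we get $\norm{\mathcal Gf_0}_*\le\delta/8$, and the map $v\mapsto\mathcal Gf_v$ has Lipschitz constant at most
\[
C_1C_2\big(\delta^{1/2}t_1+4\eta/a\big)\le\tfrac12
\]
when $\delta$ is small. For small $\delta$ it therefore has a fixed point $v$ with $\norm v_*\le\delta\le\eta$. The function $u=u_0+v$ solves $u'=F(M,u)$ on $[0,t_1]$, and
\[
\norm{u(t)}\le2\eta e^{-at},\qquad\norm{u(0)-u_0(0)}\le\delta .
\]

Put $g(0)=\phi(g_0(t_0))(\one+u(0))^{1/2}$, and let $\wt T$ be the solution with
\[
\wt T(t_0)=g(0)M(0)g(0)^{-1}.
\]
We have $\norm{g(0)-g_0(t_0)}=O(\delta)$, and so $\norm{\wt T(t_0)-B(t_0)}=O(\delta)$. The time $t_0$ depends only on $A,\lambda,\eps$, and $\norm{B(t)}\le A$. By Gronwall's inequality, for small $\delta$ the solution $\wt T$ extends backwards to $[0,t_0]$, with $\norm{\wt T(0)-B(0)}\le\eps$.

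Let $g$ be the link from $M(t)$ to $\wt T(t_0+t)$ with the above initial value. By uniqueness of solutions, $g^*g-\one=u$ on $[0,t_1]$. Hence $\norm{g(t_1)^*g(t_1)-\one}\le\delta^{12}$. Finally, $\phi(g(0))=\phi(g_0(t_0))$ is within $2\eta$ of $\one$, and $\norm{m(X)}\le\norm X^2$ for every $X$. So \eqref{holonomy} gives
\[
\norm{\phi(g(t_1))-\one}_2\le2\eta+\int_0^{t_1}8(A+1)^2\eta e^{-at}\,dt\le\eps. \qedhere
\]
\end{proof}

\end{document}
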